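\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Det}{\mathfrak D}
\newcommand{\K}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\agl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}

\title[Determining a Schr\"odinger operator through a random layer]
{Determining a Schr\"odinger operator through a random layer:
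both potential and source from one observation direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Schr\"odinger system in $\R^3$ whose potential and source are
both unknown and are surrounded by one known realization of a Gaussian random
layer. The layer may be arbitrarily thin and weak. We prove two uniqueness
results. The first states that, almost surely, the passive far-field pattern in
\emph{one} observation direction determines both a sufficiently smooth potential
and a nonzero source, among all bounded potentials and all sources in $H^{-2}$.
Thus two functions of three variables are determined by one scalar function of
the wave number. The second states that the scattering resonances alone
determine the potential inside the layer. The proofs use the identity between
the Hessian of the logarithm of a Fredholm determinant and the square of the
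Green function, together with a small-ball estimate and a covering argument.

\medskip
\noindent{\bf Keywords:} inverse scattering, random medium, passive measurement,
single receiver, inverse resonance problem

\noindent{\bf 2020 Mathematics Subject Classification:} 35R30, 35P25, 35J10,
35R60, 81U40
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical formulations}

The subject of this paper is the Schr\"odinger system
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&\big(-\Delta-k^2+q(x,\omega)+p(x)\big)u=f(x),\qquad x\in\R^3,\\
&u=\alpha e^{\ii kx\cdot d}+u^{sc},\\
&\lim_{r\to\infty}r\,(\partial_ru^{sc}-\ii ku^{sc})=0,\qquad r=|x|.
\end{aligned}\right.
\end{equation}
Here $k>0$ is the wave number, $d\in\mathbb S^2$, and $\alpha\in\{0,1\}$. The
measurement is \emph{passive} if $\alpha=0$ and \emph{active} if $\alpha=1$. The
potential $p$ and the source $f$ are unknown. Both are supported in the closure
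of a bounded convex open set $D$, and we write
\begin{gather*}
\mathcal P=\{p\in L^\infty(\R^3;\R):\supp p\subset\overline D\},\qquad
\mathcal P^\sigma=\mathcal P\cap H^\sigma(\R^3),\\
\mathcal S=\{f\in H^{-2}(\R^3):\supp f\subset\overline D\}.
\end{gather*}

The term $q$ is a Gaussian random field on a complete probability space
$(\Omega,\mathcal F,\Pb)$. It vanishes near $\overline D$ and is nondegenerate
near a closed surface enclosing $D$. We call it a \emph{random layer}; see
Definition~\ref{def:layer}. The model example is the microlocally isotropic field
\begin{equation}\label{eq:example}
q=\zeta\,(I-\Delta)^{-m/4}W,\qquad m>3,
\end{equation}
where $W$ is real white noise and $\zeta\in C_c^\infty(\R^3\setminus\overline D;\R)$
has no zero on a surface enclosing $D$. The amplitude of $\zeta$ and the
thickness of its support can be as small as we please. One sample $\omega$ is
drawn and kept fixed, and \emph{the layer $q(\cdot,\omega)$ is known to the
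observer}. It plays the role of a calibrated mask placed around the object.

The far-field pattern is defined by
$u^{sc}(r\hat x)=r^{-1}e^{\ii kr}u^\infty+O(r^{-2})$. We fix $\alpha$, $d$ and
\emph{one} observation direction $\hat x\in\mathbb S^2$, and we denote the
far-field pattern in that direction by $u^\infty_{p,f}(k,\omega)$. The inverse
problem is
\[
\{u^\infty_{p,f}(k,\omega):k\in J\}\quad\longrightarrow\quad(p,f),
\]
where $J\subset\R_+$ is any nonempty open interval.

\subsection{Statement of the main results}

Definition~\ref{def:layer} attaches to a random layer a H\"older exponent
$\gamma\in(0,1)$ and an integer $L\ge1$. Throughout the paper $\sigma$ is an
integer with
\begin{equation}\label{eq:sigma}
\sigma>2+60(4L+17)/\gamma .
\end{equation}
In particular, $\mathcal P^\sigma$ contains every smooth member of $\mathcal P$.
We have not tried to optimize \eqref{eq:sigma}.

\begin{thm}\label{thm:main}
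Let $q$ be a random layer around $D$. Let $p\in\mathcal P^\sigma$ and
$f\in\mathcal S$, with $f\ne0$ if $\alpha=0$. For almost every $\omega$ the
following holds. If $p'\in\mathcal P$ and $f'\in\mathcal S$ satisfy
\begin{equation}\label{eq:equal}
u^\infty_{p',f'}(k,\omega)=u^\infty_{p,f}(k,\omega)\qquad\text{for all }k\in J,
\end{equation}
then $p'=p$ and $f'=f$.
\end{thm}

\begin{rem}
The exceptional set may depend on the true pair $(p,f)$ and on $\alpha$, $d$,
$\hat x$. It does not depend on the competitor $(p',f')$, which is allowed to
depend on $\omega$. No smallness or sign condition is imposed, and the supports
of $p$ and $f$ may overlap. The pair $(p,f)$ may also be random and independent
of $q$, in which case its realization is determined; see Remark~\ref{rem:meas}.
For instance, $f$ may be a localized white noise. The case $\alpha=1$, $f=0$,
$d=-\hat x$ says that backscattering from a single direction determines $p$.
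\end{rem}

\begin{rem}\label{rem:coda}
The proof uses only that the two sides of \eqref{eq:equal} differ by an entire
function of $k$. In the time domain, this means that any bounded initial part of
the recording may be discarded.
\end{rem}

The main step is an inverse spectral theorem. Recall that the \emph{resonances}
of $-\Delta+V$ are the poles of the meromorphic continuation of its resolvent to
$k\in\C$; multiplicities are defined in Section~\ref{sec:direct}.

\begin{thm}\label{thm:res}
Let $q$ be a random layer around $D$. For almost every $\omega$ the following
holds for all $p\in\mathcal P^\sigma$ and all $p'\in\mathcal P$. If
$-\Delta+q(\cdot,\omega)+p$ and $-\Delta+q(\cdot,\omega)+p'$ have the same
resonances, counted with multiplicity, then $p'=p$.
\end{thm}

\begin{rem}
Here one exceptional set serves for all $p$ and $p'$. Neither theorem holds for
every surrounding medium. If $D$ and the medium are invariant under a reflection
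that fixes $\hat x$ and $d$, then $(p,f)$ and its mirror image produce the same
data and the same resonances. When $p=q=0$, the passive data give only the
integrals of $f$ over the planes orthogonal to $\hat x$.
\end{rem}

\subsection{Discussion and connection to the existing results}

Recovery from a single realization of a random potential was developed by Lassas,
P\"aiv\"arinta and Saksman \cite{LPS} and by Caro, Helin and Lassas \cite{CHL}.
Our starting point is the work of Li, Liu and Ma \cite{LLM}, in which the
potential and the source are both unknown. They recover the two rough strengths,
that is, the coefficients of the principal symbols of the covariance operators.
They use passive data for the source and active backscattering data for the
potential, each on a hemisphere of directions. They assume that a plane separates
the supports and that the two rough orders satisfy certain inequalities. In these
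works multiple scattering is an error term. Here it carries the information.
Theorem~\ref{thm:main} recovers the functions themselves, from passive data and
from one direction. It does not contain the theorems of \cite{LLM}: it requires
a known layer and a smoother unknown potential, and it provides neither a
recovery formula nor a stability estimate.

The simultaneous determination of a source and a medium from one passive
measurement is studied in \cite{LU,KM,KL}, with data on a closed surface and
under structural assumptions. In one dimension, Feizmohammadi \cite{Fe} extracts
spectral information from a passive signal and then applies inverse spectral
theory; our argument has the same outline. The results of \cite{RU,RS} for
backscattering and fixed angle scattering use data depending on three variables.
Data at a few directions determine point-like objects \cite{JL}. That a complex
medium can replace an array of receivers is a familiar idea in physics and
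engineering; see \cite{DF,Kr,LLC}. We know of no earlier theorem that determines
a general coefficient of a three-dimensional Schr\"odinger operator from one
scalar signal.

In one dimension, the resonances determine a compactly supported potential on the
half-line \cite{Ko}. On an interval, one spectrum determines a potential that is
known on half of the interval \cite{HL}. Theorem~\ref{thm:res} is a
three-dimensional statement of the latter type, in which the known part is an
arbitrarily thin shell. The uniqueness results from resonances in higher
dimensions that we know of concern special classes, such as radial potentials;
see the survey \cite{DH}. The distribution of resonances of generic and of
randomly perturbed potentials is studied in \cite{DV,Sj2}.

Our proofs rest on one identity. The resonances are the zeros of a determinant
$\Det_V(k)$, and by reciprocity the Hessian of $\log\Det_V$ with respect to $V$
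is $-G_V(y,z)^2$, where $G_V$ is the Green function. At high frequency, and for
$y,z$ in the layer, this kernel contains the integral of $p$ over the segment
$[y,z]$. We deduce that two given potentials are exponentially unlikely to have
nearly equal determinants on a band of frequencies. This probability is small
enough for a union bound over a net of smooth potentials. The same identity
bounds the continued resolvent inside the layer. That bound lets us compare an
arbitrary competitor with the true potential, and it then identifies the source.

Several ingredients are borrowed. The Cauchy--Schwarz decoupling is the one used
for quadratic small-ball estimates in \cite{CTV}, and the covering argument is in
the spirit of \cite{HK}. Fractional moments of Green functions go back to
\cite{AM}. The use of complex symmetry for random multiplicative perturbations
appears in \cite{Sj1}, and generic simplicity of resonances is proved in
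\cite{KZ}. The regularity of the competitor comes from a theorem of Smith and
Zworski \cite{SZ}.

Section~\ref{sec:dp} treats the direct problem and the random model.
Section~\ref{sec:asym} contains the estimates of the Green function.
Sections~\ref{sec:res}, \ref{sec:pot} and \ref{sec:src} recover the resonances,
the potential and the source, in this order.

\section{Mathematical analysis of the direct problem}\label{sec:dp}

\subsection{Preliminary and auxiliary results}

We fix an open ball $B$ that contains all the compact sets introduced in
Definition~\ref{def:layer}. Potentials are bounded functions supported in $B$,
and operators act on $L^2(B)$ unless we say otherwise. The pairing
$\agl{u,v}=\int uv$ is \emph{bilinear}, a superscript $t$ denotes the transpose,
and $(a\otimes b)u=\agl{u,b}a$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the
trace and Hilbert--Schmidt norms, $s_j$ for singular values, and
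$\agl k=(1+|k|^2)^{1/2}$. Area measure on $\C$ is $\dd k$. Constants $C_A$ depend
on a bound $A$ for the potentials involved.

For $k\in\C$ let $R_0(k)$ be the operator with kernel
\[
\Phi_k(x,y)=\frac{e^{\ii k|x-y|}}{4\pi|x-y|}.
\]
It is entire in $k$, both as a Hilbert--Schmidt operator and as a map
$\mathcal S\to L^2(B)$. For $\Im k\ge0$ we have
\begin{equation}\label{eq:free}
\|R_0(k)\|\le C\agl k^{-1},\qquad \|R_0(k)\|_2^2\le C(1+\Im k)^{-1};
\end{equation}
see \cite[Section~3.1]{DZ} for the first bound.

\begin{lem}\label{lem:Lambda}
The operator $\Lambda(k)=R_0(k)-R_0(-k)$ satisfies
\[
s_j(\Lambda(k))\le C\exp(C|k|-cj^{1/3}),\qquad
\Tr(\Lambda(k)V)=\frac{\ii k}{2\pi}\int V .
\]
\end{lem}

\begin{proof}
The kernel is
$\frac{\ii}{2\pi}\sum_{n\ge0}(-1)^nk^{2n+1}|x-y|^{2n}/(2n+1)!$. The first $l$
terms form a polynomial of degree less than $2l$ in $x$, so they give an operator
of rank at most $(2l)^3$. The remainder is bounded by $Ce^{C|k|-2l}$. The trace
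is the integral over the diagonal.
\end{proof}

\begin{lem}\label{lem:logder}
Let $g$ be holomorphic near $\{|t|\le8\}$. Suppose that $g(0)\neq0$ and
$|g|\le e^{a}|g(0)|$ there, with $a\ge1$. Then
$\int_{-1}^1|(g'/g)'(t)|^{1/4}\dd t\le Ca$.
\end{lem}

\begin{proof}
By Jensen's formula, $g$ has at most $Ca$ zeros $t_j$ in $|t|\le4$. By Landau's
lemma \cite[Section~3.9]{Ti}, the function $g'/g-\sum_j(t-t_j)^{-1}$ is bounded
by $Ca$ in $|t|\le2$. Cauchy's estimate then gives
$|(g'/g)'|^{1/4}\le Ca^{1/4}+\sum_j|t-t_j|^{-1/2}$ on $[-1,1]$. Integrate in $t$.
\end{proof}

We use two standard facts about solutions of $(-\Delta+V-k^2)u=0$ with
$\|V\|_\infty\le A$. A solution in a connected open set that vanishes on an open
subset vanishes identically \cite[Theorem~17.2.6]{Ho}. If $u$ is a solution in
$B(x,\rho)$ and $\rho\le\agl k^{-1}$, then the interior gradient estimate for
Poisson's equation gives
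\begin{equation}\label{eq:grad}
|\nabla u(x)|\le C_A\,\rho^{-1}\sup_{B(x,\rho)}|u| .
\end{equation}

\subsection{The random model}

Let $D'$ be a bounded open set containing $\overline D$. Let $U$ be an open
neighbourhood of $\partial D'$, and let $D_q\supset U$ be a compact set disjoint
from $\overline D$. Denote by $X$ the separable Banach space of real continuous
functions on $\R^3$ supported in $D_q$, with the supremum norm.

\begin{defn}\label{def:layer}
A Gaussian random element $q$ of $X$, with arbitrary mean, is a \emph{random
layer} around $D$ if, for some $\gamma\in(0,1)$ and some integer $L\ge1$,
\begin{enumerate}
\item $\|q\|_{C^\gamma}<\infty$ almost surely;
\item every real $v\in C_c^\infty(U)$ belongs to the Cameron--Martin space of
$q$, and $\|v\|_{\rm CM}\le C\|v\|_{C^L}$.
\end{enumerate}
\end{defn}

The field \eqref{eq:example} is a random layer if $\zeta$ has no zero on
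$\overline U$. Condition (1) holds for $\gamma<\min\{1,(m-3)/2\}$ by Kolmogorov's
criterion. Condition (2) holds for $L\ge m/2$, because
$\|v\|_{\rm CM}\le\|v/\zeta\|_{H^{m/2}}$. From now on, all directions $v$, $v_j$,
$w$ taken from $C_c^\infty(U)$ are real.

\begin{lem}\label{lem:gauss}
\textup{(a)} If $v\in C_c^\infty(U)$ and $\|v\|_{\rm CM}\le1$, then every Borel
function $F\ge0$ on $X$ satisfies $(\E F(q))^2\le e\,\E\big(F(q+v)^2\big)$.

\textup{(b)} Let $\mathcal E\subset X$ be a Borel set and let
$v_1,\dots,v_l\in C_c^\infty(U)$. Suppose that for every $Q\in X$ the set
$\{t\in\R^l:Q+\sum t_jv_j\in\mathcal E\}$ is Lebesgue null. Then
$\Pb(q\in\mathcal E)=0$.
\end{lem}

\begin{proof}
The Cameron--Martin theorem \cite[Section~2.4]{Bo} gives
$\E F(q)=\E(F(q+v)\varrho)$ with $\E\varrho^2=\exp\|v\|_{\rm CM}^2$. So (a)
follows from the Cauchy--Schwarz inequality. In (b), Fubini's theorem gives some
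$t$ with $\Pb(q+\sum t_jv_j\in\mathcal E)=0$, and the law of $q+\sum t_jv_j$ is
equivalent to that of $q$.
\end{proof}

\subsection{The direct problem and its determinant}\label{sec:direct}

For a possibly complex potential $V$ put
\[
\K=R_0(k)V,\qquad \Det_V(k)={\det}_2(I+\K),\qquad R_V(k)=(I+\K)^{-1}R_0(k).
\]
Here ${\det}_2$ is the regularized determinant \cite[Chapter~9]{Si}. The function
$\Det_V(k)$ is entire in $k$ and $V$, and it vanishes exactly where $I+\K$ is not
invertible. Since $(I+\K)^{-1}=I-R_VV$, its zeros are the poles of $R_V$, that
is, the resonances. We define the multiplicity of a resonance as the order of the
zero.

The operator $R_V=R_0(I+VR_0)^{-1}$ equals its transpose. Its kernel is
\[
G_V(y,z)=\Phi_k(y,z)-\agl{(V-VR_VV)\Phi_k(\cdot,y),\Phi_k(\cdot,z)} .
\]
This kernel is symmetric. Off the diagonal it is continuous and solves the
homogeneous equation in each variable.

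Let $V$ be real and let $H_V=-\Delta+V$ act on $L^2(\R^3)$. If $\Im k>0$ and
$k^2\notin\operatorname{spec}H_V$, then $R_V(k)$ is the restriction to $B$ of
$(H_V-k^2)^{-1}$. There are no real resonances other than possibly $0$; see
\cite[Chapter~3]{DZ}. Hence \eqref{eq:sys}, with $V=q+p$, has a unique solution
for each $k>0$, given in $B$ by
\begin{equation}\label{eq:sol}
u=(I+\K)^{-1}e_k,\qquad e_k:=\alpha e^{\ii kx\cdot d}+R_0(k)f .
\end{equation}
Its far-field pattern is
\begin{equation}\label{eq:ff}
u^\infty_{p,f}(k)=\frac1{4\pi}\agl{f-Vu,\,e^*_k},\qquad
e_k^*(y):=e^{-\ii k\hat x\cdot y}.
\end{equation}
Thus $u^\infty_{p,f}$ is meromorphic on $\C$, and its poles are resonances.

For Hilbert--Schmidt operators one has
${\det}_2((I+\K_1)(I+\K_2))={\det}_2(I+\K_1)\,{\det}_2(I+\K_2)\,e^{-\Tr\K_1\K_2}$.
We apply this to $I+R_0(V+h)=(I+R_0V)(I+R_Vh)$. Where $\Det_V\neq0$, we obtain
\begin{equation}\label{eq:quot}
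\Det_{V+h}/\Det_V={\det}_2(I+R_Vh)\,\exp\Tr\big((R_V-R_0)h\big).
\end{equation}
Expanding in $h$ and using the symmetry of $G_V$ gives the directional derivatives
\begin{align}
\partial_v\log\Det_V&=-\Tr(R_VVR_0v),\label{eq:first}\\
\partial_v\partial_w\log\Det_V&=-\Tr(R_VvR_Vw)
=-\iint v(y)w(z)\,G_V(y,z)^2\dd y\dd z.\label{eq:hess}
\end{align}

\begin{lem}\label{lem:det}
Let $\|V\|_\infty\le A$.
\begin{enumerate}
\item $\log|\Det_V(k)|\le C_A\agl k^4$ for all $k\in\C$.
\item $\Det_V(k)\to1$ as $|k|\to\infty$ in $\Im k\ge0$. As $\Im k\to+\infty$, the
convergence is uniform in $V$.
\item There are at most $C_A\agl r^4$ resonances in $|k|\le r$. With
$\dd\mathfrak m:=\agl k^{-7}\dd k$, we have
$\int_\C\big|\log|\Det_V(k)|\big|\dd\mathfrak m\le C_A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\Im k\ge0$ use $|{\det}_2(I+\K)|\le\exp(\|\K\|_2^2/2)$. For $\Im k<0$
write $\K=\K_1+\K_2$ with $\K_1=R_0(-k)V$ and $\K_2=\Lambda(k)V$. Then
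\[
\Det_V=e^{-\Tr\K_2}\det(I+Y_1+Y_2),\qquad
Y_1=(I+\K_1)e^{-\K_1}-I,\quad Y_2=\K_2e^{-\K_1}.
\]
This identity is clear when $\K_1$ is of trace class, and it extends by
continuity. By \eqref{eq:free}, $\|Y_1\|_1\le C_A$ and
$s_j(Y_2)\le C_As_j(\Lambda(k))$. Weyl's inequality and the bound
$s_{2j-1}(Y_1+Y_2)\le s_j(Y_1)+s_j(Y_2)$ give
\[
\log|\Det_V|\le C_A|k|+2\|Y_1\|_1+2\sum_j\log\big(1+C_Ae^{C|k|-cj^{1/3}}\big)
\le C_A\agl k^4 .
\]

(2) For large $|k|$ we have $\|\K\|\le1/2$, and then
\begin{equation}\label{eq:logseries}
\log\Det_V=\sum_{j\ge2}\frac{(-1)^{j+1}}j\Tr\K^j
=-\tfrac12\Tr\K^2+O\big(\|\K\|\,\|\K\|_2^2\big).
\end{equation}
Moreover $\Tr\K^2=\int_0^\infty e^{2\ii kr}g(r)\dd r$ with $g\in L^1$. The claims
follow from the Riemann--Lebesgue lemma and \eqref{eq:free}.

(3) Choose $\beta$, depending only on $A$, with $|\Det_V(\ii\beta)|\ge1/2$.
Jensen's formula centred at $\ii\beta$ gives the count. The sub-mean value
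inequality and (1) bound the integral of $|\log|\Det_V||$ over $|k-\ii\beta|<r$
by $C_A\agl r^6$. Now sum over dyadic annuli.
\end{proof}

The next lemma expresses the continued resolvent inside a region through its
values on two surrounding shells.

\begin{lem}\label{lem:geom}
Let $V$ be real. Suppose that $k$ is not a resonance and that
$T=(H_V-k^2)^{-1}$ exists on $L^2(\R^3)$. Let $O$ be open, and let
$\chi_1,\chi_2\in C_c^\infty(B)$ satisfy $\chi_1=1$ near $\overline O$ and
$\chi_2=1$ near $\supp\chi_1$. Put $\Sigma_j=\supp\nabla\chi_j$ and
$Y_j=[\Delta,\chi_j]T\one_O$. Then
\begin{equation}\label{eq:geom}
\one_O(R_V(k)-T)\one_O=Y_2^t\,\big(\one_{\Sigma_2}R_V(k)\one_{\Sigma_1}\big)\,Y_1 .
\end{equation}
\end{lem}

\begin{proof}
Both $R_V$ and $T$ invert $H_V-k^2$ on $H^2$ functions with compact support in
$B$. Let $g\in L^2(O)$ and $g_1=Y_1g$. Then $(H_V-k^2)\chi_1Tg=g-g_1$, so
$(R_V-T)g=(R_V-T)g_1$. Next,
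$(H_V-k^2)\chi_2R_Vg_1=g_1-[\Delta,\chi_2]R_Vg_1$. Applying $T$ gives
$(R_V-T)g_1=-T[\Delta,\chi_2]R_Vg_1$ on $O$. Finally,
$[\Delta,\chi_2]^t=-[\Delta,\chi_2]$.
\end{proof}

\section{Asymptotic analysis of the Green function}\label{sec:asym}

\subsection{Asymptotics on the line $\Im k=1$}

In this subsection $k=\kappa+\ii$ with $\kappa\ge1$. For a bounded continuous
function $a$ on $\R^3$ define
\[
\mathcal Ia(y,z)=\int_0^1a(z+s(y-z))\dd s,\qquad
\mathcal Ja(y,z)=\int_{\R^3}\Phi_k(y,x)a(x)\Phi_k(x,z)\dd x .
\]

\begin{lem}\label{lem:wkb}
Uniformly in $y,z\in\R^3$,
\begin{gather}
\Big|\mathcal Ja(y,z)+\frac{e^{\ii k|y-z|}}{8\pi\ii k}\,\mathcal Ia(y,z)\Big|
\le C\kappa^{-2}\|a\|_{C^4},\label{eq:wkb1}\\
|\mathcal Ja(y,z)|\le C\kappa^{-\gamma/5}\|a\|_{C^\gamma}.\label{eq:wkb2}
\end{gather}
\end{lem}

\begin{proof}
Fix $z$ and put $r=|x-z|$. For a function $b(x)$ we have
\[
(-\Delta-k^2)(e^{\ii kr}b)=-e^{\ii kr}\big(2\ii k\,r^{-1}\partial_r(rb)+\Delta b\big).
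\]
Let $b_0=\mathcal Ia(\cdot,z)$ and
$b_1(x)=r\int_0^1s\,(\Delta b_0)(z+s(x-z))\dd s$. Then $\partial_r(rb_0)=a$ and
$\partial_r(rb_1)=r\Delta b_0$. Also $|b_1|\le Cr\|a\|_{C^4}$ and
$|\Delta b_1|\le C(r^{-1}+r)\|a\|_{C^4}$. The function
$w=e^{\ii kr}(b_0-b_1/(2\ii k))$ is Lipschitz, decays exponentially, and satisfies
\[
(-\Delta-k^2)w=-8\pi\ii k\,a\,\Phi_k(\cdot,z)+\frac{e^{\ii kr}\Delta b_1}{2\ii k}.
\]
Convolve with $\Phi_k$. Since $|\Phi_k(y,x)|=e^{-|y-x|}/(4\pi|y-x|)$, the last
term contributes $O(\kappa^{-1}\|a\|_{C^4})$. Dividing by $8\pi\ii k$ gives
\eqref{eq:wkb1}.

For \eqref{eq:wkb2}, let $a_\delta$ be a mollification of $a$ at scale
$\delta=\kappa^{-1/5}$. Then
$|\mathcal J(a-a_\delta)|\le C\delta^\gamma\|a\|_{C^\gamma}$, and \eqref{eq:wkb1}
gives $|\mathcal Ja_\delta|\le C\kappa^{-1}\delta^{-4}\|a\|_\infty$.
\end{proof}

\begin{lem}\label{lem:square}
Let $V_1,V_2$ be real potentials and let $h=V_1-V_2$. Suppose that
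$\|V_j\|_{C^\gamma}\le A$ and $\|h\|_{C^4}\le A$. For $y,z\in B$ with
$|y-z|\ge1/A$, and for $\kappa\ge C_A$,
\[
\Big|G_{V_1}(y,z)^2-G_{V_2}(y,z)^2
-\frac{e^{2\ii k|y-z|}}{16\pi^2\ii k|y-z|}\,\mathcal Ih(y,z)\Big|
\le C_A\kappa^{-1-\gamma/5}.
\]
\end{lem}

\begin{proof}
We have $\|R_0\|+\|R_{V_j}\|\le C_A/\kappa$, and the functions $\Phi_k(\cdot,y)$
are bounded in $L^2$. Hence the kernel of $R_0VR_VVR_0$ is $O(\kappa^{-1})$ for
$V=V_j$, and the kernel of $R_0VR_0VR_VVR_0$ is $O(\kappa^{-2})$. By
\eqref{eq:wkb2},
\begin{equation}\label{eq:sum}
G_{V_1}+G_{V_2}=2\Phi_k+O(\kappa^{-\gamma/5}).
\end{equation}
Expanding to second order and using
$V_1R_0V_1-V_2R_0V_2=hR_0V_1+V_2R_0h$, we get
\[
G_{V_1}-G_{V_2}=-\mathcal Jh+(R_0hR_0V_1R_0)(y,z)+(R_0V_2R_0hR_0)(y,z)+O(\kappa^{-2}).
\]
By \eqref{eq:wkb1}, the third term on the right equals
\[
\int\Phi_k(y,x)V_2(x)\,\mathcal Jh(x,z)\dd x
=-\frac1{2\ii k}\mathcal Ja(y,z)+O(\kappa^{-2}),
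\]
where $a(x)=V_2(x)\,|x-z|\,\mathcal Ih(x,z)$. Since $\|a\|_{C^\gamma}\le C_A$,
this is $O(\kappa^{-1-\gamma/5})$ by \eqref{eq:wkb2}. The second term is treated
in the same way, with $y$ and $z$ exchanged. Therefore
\[
G_{V_1}-G_{V_2}=\frac{e^{\ii k|y-z|}}{8\pi\ii k}\,\mathcal Ih+O(\kappa^{-1-\gamma/5}).
\]
Multiply this by \eqref{eq:sum}.
\end{proof}

\subsection{Growth in the complex plane}

We write $\|R_V(k)\|_{D'}$ for the norm of $\one_{D'}R_V(k)\one_{D'}$. The free
resolvent grows exponentially as $\Im k\to-\infty$. The following auxiliary
estimate shows that the layer suppresses this growth.

\begin{prop}\label{prop:growth}
Fix $p\in\mathcal P$. There is $N$ such that, almost surely,
\begin{equation}\label{eq:growth}
\int_\C\agl k^{-N}\,\|R_{q+p}(k)\|_{D'}^{1/16}\dd k<\infty .
\end{equation}
\end{prop}

\begin{proof}
Put $\tau_v(V,k)=\iint v(y)v(z)G_V(y,z)^2\dd y\dd z$.

\smallskip\noindent\textbf{Step 1}: A moment bound.
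Let $\|V\|_\infty\le A$ and $\|v\|_\infty\le1$. Apply Lemma~\ref{lem:logder} to
$t\mapsto\Det_{V+tv}(k)$. By \eqref{eq:hess} and Lemma~\ref{lem:det},
\[
\int_\C\int_{-1}^1|\tau_v(V+tv,k)|^{1/4}\dd t\dd\mathfrak m
\le C_A\int_\C\big(\agl k^4+\big|\log|\Det_V(k)|\big|\big)\dd\mathfrak m\le C_A .
\]
Suppose also that $v\in C_c^\infty(U)$ and $\|v\|_{\rm CM}\le1$, and set
\[
F(Q)=\one_{\{\|Q\|_\infty\le A\}}\int_\C|\tau_v(Q+p,k)|^{1/8}\dd\mathfrak m .
\]
The measure $\mathfrak m$ is finite. So the Cauchy--Schwarz inequality and the
preceding bound give $\int_{-1}^1F(Q+tv)^2\dd t\le C_A$ for every $Q\in X$. By
Lemma~\ref{lem:gauss}(a), $\E F(q)\le C_A$. Since $\tau_v$ is quadratic in $v$,
scaling and polarization yield, for all $v,w\in C_c^\infty(U)$,
\begin{equation}\label{eq:moment}
\E\Big[\one_{\{\|q\|_\infty\le A\}}\int_\C
\Big|\iint v(y)w(z)G_{q+p}^2\dd y\dd z\Big|^{1/8}\dd\mathfrak m\Big]
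\le C_A\big(\|v\|_{C^L}+\|w\|_{C^L}\big)^{1/4}.
\end{equation}

\smallskip\noindent\textbf{Step 2}: A pointwise bound in the layer.
Choose $\chi_1,\chi_2$ as in Lemma~\ref{lem:geom} for $O=D'$, with supports in
$D'\cup U$. Then $\Sigma_1$ and $\Sigma_2$ are disjoint compact subsets of $U$.
Choose open sets $U_j\supset\Sigma_j$ with disjoint closures in $U$. Let
$\eta\ge0$ be smooth, supported in the unit ball, with integral one. Put
$\eta_{n,a}(x)=2^{3n}\eta(2^n(x-a))$, $N_1=L+10$, $G=G_{q+p}$, and
\[
Z(k)=\sum_{n\ge1}2^{-nN_1}\sum_{a,b}
\Big|\iint\eta_{n,a}(y)\eta_{n,b}(z)\,G(y,z)^2\dd y\dd z\Big|^{1/8}.
\]
The inner sum runs over $a,b\in2^{-n}\mathbb Z^3$ with $\supp\eta_{n,a}\subset U_2$
and $\supp\eta_{n,b}\subset U_1$. It has at most $C2^{6n}$ terms, and
$\|\eta_{n,a}\|_{C^L}\le C2^{n(L+3)}$. By \eqref{eq:moment}, applied with
$A=1,2,\dots$, we have $\int Z\dd\mathfrak m<\infty$ almost surely. Fix such a
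sample. We claim that, whenever $k$ is not a resonance,
\begin{equation}\label{eq:shell}
\sup_{\Sigma_2\times\Sigma_1}|G|\le C\agl k^{4N_1}Z(k)^4 .
\end{equation}

Let $\delta(y,z)=\min\{1,\dist(y,\partial U_2),\dist(z,\partial U_1)\}$. Let
$(y_0,z_0)\in U_2\times U_1$ maximize $\delta^{4N_1}|G|$, and denote the values of
$\delta$ and $G$ there by $\delta_0$ and $G_0$. We may assume $G_0\ne0$. If
$|y-y_0|$ and $|z-z_0|$ are at most $\delta_0/2$, then $|G|\le2^{4N_1}|G_0|$. If
they are at most $\delta_0/4$, then \eqref{eq:grad}, applied in each variable,
gives $|\nabla G|\le C\agl k\delta_0^{-1}|G_0|$.

Choose $n$ with $2^{-n}$ comparable to $c\,\delta_0/\agl k$, where $c$ is a small
constant. Choose lattice points $a,b$ within $2^{-n}$ of $y_0,z_0$. On the support
of $\eta_{n,a}\otimes\eta_{n,b}$ we then have $|G/G_0-1|\le1/4$, and hence
$|G^2/G_0^2-1|\le9/16$. It follows that
\[
|G_0|^2\le3\Big|\iint\eta_{n,a}\eta_{n,b}\,G^2\Big|\le3\cdot2^{8nN_1}Z(k)^8 .
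\]
Thus $\delta_0^{4N_1}|G_0|\le C\agl k^{4N_1}Z(k)^4$, which proves \eqref{eq:shell}.

\smallskip\noindent\textbf{Step 3}: The interior.
For $k^2\notin\R$, self-adjointness and the energy identity give
$\|T\|_{L^2\to H^1}\le C\agl k(1+|\Im k^2|^{-1})$. By \eqref{eq:geom} and
\eqref{eq:shell},
\[
\|R_{q+p}(k)\|_{D'}\le C\agl k^{4N_1+2}\,(1+|\Im k^2|^{-1})^2\,(1+Z(k))^4 .
\]
The function $(1+|\Im k^2|^{-1})^{1/6}$ is $\mathfrak m$-integrable. H\"older's
inequality with exponents $4/3$ and $4$ now gives \eqref{eq:growth} with
$N=N_1+8$.
\end{proof}

We use \eqref{eq:growth} through the following consequence. Let $\Psi$ be a
scalar or operator-valued function, holomorphic in the disc $|z-k|<\rho$ with
$\rho\le1$. Suppose that $\|\Psi(z)\|\le\agl z^2(1+\|R_{q+p}(z)\|_{D'})$ almost
everywhere in this disc. Since $\|\Psi\|^{1/16}$ is subharmonic,
\begin{equation}\label{eq:submean}
\|\Psi(k)\|\le C(\omega)\,\rho^{-32}\agl k^{16N+2}.
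\end{equation}

\section{Recovery of the resonances}\label{sec:res}

In this section $p\in\mathcal P$ and $f\in\mathcal S$ are fixed, with $f\neq0$ if
$\alpha=0$. We first show that, almost surely, every resonance is a pole of the
measured signal. We then show that a competitor cannot have additional
resonances.

Let $\mathcal N$ be the set of $k\in\C$ for which the equation
$\psi+R_0(k)p\psi=e_k$ has a solution $\psi\in L^2(B)$ vanishing outside
$\overline D$. This set does not depend on the layer.

\begin{lem}\label{lem:N}
The set $\mathcal N$ is empty if $\alpha=1$, and at most countable if $\alpha=0$.
\end{lem}

\begin{proof}
Such a solution satisfies $(-\Delta-k^2)\psi=f-p\psi$. As it has compact support,
$\psi=R_0(k)(f-p\psi)$. Comparing with the equation for $\psi$ gives $\alpha=0$.

Suppose now that $\alpha=0$ and that $\mathcal N$ is uncountable. The meromorphic
function $R_p(k)f$ then vanishes on $B\setminus\overline D$ for uncountably many
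$k$, hence for all $k$. So $(H_p-z)^{-1}f\in L^2(D)$ for all $z\notin\R$. The
closed span of these functions is nonzero, because $f\ne0$. It is invariant under
all the resolvents $(H_p-z)^{-1}$, and these are compact on it. Hence it contains
an eigenfunction of $H_p$. This eigenfunction has compact support, which
contradicts unique continuation.
\end{proof}

\begin{prop}\label{prop:visible}
Almost surely the following holds for $V=q+p$. Every resonance $k_j$ is simple,
the kernel of $I+R_0(k_j)V$ is spanned by one function $\phi_j$, and
\begin{equation}\label{eq:nonzero}
\agl{V\phi_j,e_{k_j}}\ne0,\qquad\agl{V\phi_j,e^*_{k_j}}\ne0 .
\end{equation}
Moreover, for some constant $c_j\neq0$, the function
\begin{equation}\label{eq:polar}
(I+R_0(k)V)^{-1}-\frac{c_j\,\phi_j\otimes V\phi_j}{k-k_j}
\end{equation}
is holomorphic near $k_j$. In particular, every resonance is a pole of
$u^\infty_{p,f}$.
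\end{prop}

\begin{proof}
In this proof $V=Q+p$, with $Q$ in $X$ or in its complexification.

\smallskip\noindent\textbf{Step 1}: An overdetermined problem. Consider
\[
\mathcal A(Q,k):L^2(B)\to L^2(B)\oplus\C,\qquad
\mathcal A\phi=\big(\phi+R_0(k)V\phi,\ \agl{V\phi,e_k}\big).
\]
This is a holomorphic family of Fredholm operators of index $-1$. We show that,
almost surely, $\mathcal A(q,k)$ is injective for all $k\notin\mathcal N$.

Take $(Q_*,k_*)\in X\times(\C\setminus\mathcal N)$ at which the kernel has
dimension $l\ge1$, and take $\phi\ne0$ in the kernel. The annihilator of the range
has dimension $l+1\ge2$. It consists of the pairs $(g,c)$ with $g=-V\psi$, where
$\psi:=R_0g+ce_{k_*}$. For such a pair,
\[
\psi+R_0V\psi=ce_{k_*},\qquad(-\Delta+V-k_*^2)\psi=cf\ \text{ in }B .
\]
The map $(g,c)\mapsto\psi|_U$ is injective. Indeed, if $\psi=0$ on $U$, then
$\psi=0$ on the connected set $B\setminus\overline D$, so $V\psi=p\psi$. Since
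$k_*\notin\mathcal N$, this forces $c=0$. Unique continuation in $B$ then gives
$\psi=0$ and $g=0$.

Choose two independent pairs $(g_i,c_i)$, with associated functions $\psi_i$. By
unique continuation, $\phi$ is nonzero on a dense open subset of $U$. So
$\phi\psi_1$ and $\phi\psi_2$ are linearly independent on $U$. Hence there are
real $v_1,v_2\in C_c^\infty(U)$ such that
\begin{equation}\label{eq:rank2}
\det\Big(\int v_j\,\phi\,\psi_i\Big)_{i,j=1,2}\neq0 .
\end{equation}

Let $\Pi$ be a projection onto the range of $\mathcal A(Q_*,k_*)$. Near
$(Q_*,k_*)$ the operator $\Pi\mathcal A(Q,k)$ maps onto this range. Its kernel has
dimension $l$ and contains a holomorphic section $\phi(Q,k)$ with
$\phi(Q_*,k_*)=\phi$. Define
\[
\lambda_i(Q,k)=\agl{(g_i,c_i),\mathcal A(Q,k)\phi(Q,k)},\qquad i=1,2 .
\]
At nearby points where $\dim\ker\mathcal A=l$, the kernels of $\mathcal A$ and
$\Pi\mathcal A$ coincide, so $\lambda_1=\lambda_2=0$. At the base point we have
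$\partial_v\lambda_i=\int v\phi\psi_i$. By \eqref{eq:rank2}, the matrix
$(\partial_{v_j}\lambda_i)$ is invertible on a product neighbourhood
$\mathcal U$ of $(Q_*,k_*)$.

Let $\mathcal E$ be the set of $Q\in X$ for which $\lambda_1=\lambda_2=0$ at some
point $(Q,k)\in\mathcal U$. This is an $F_\sigma$ set. Fix $Q\in X$. By the
implicit function theorem, the common zeros of the two functions
$\lambda_i(Q+t_1v_1+t_2v_2,k)$ lie on countably many holomorphic graphs
$(t_1,t_2)=(t_1(k),t_2(k))$ over discs. The image of such a disc meets $\R^2$ in a
null set. Indeed, either $t_1(k)$ is constant, or it takes each value at most
countably many times, and in both cases Fubini's theorem applies. So
$\Pb(q\in\mathcal E)=0$ by Lemma~\ref{lem:gauss}(b). As $X\times\C$ is a separable
metric space, for each $l$ countably many neighbourhoods $\mathcal U$ cover all
the base points. This proves the claim.

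The function $e_k^*$ is the special case $\alpha=1$, $d=-\hat x$, $f=0$ of $e_k$,
for which $\mathcal N$ is empty. So, almost surely, the functional
$\agl{V\,\cdot\,,e_k^*}$ is injective on $\ker(I+R_0(k)V)$ for every $k\in\C$. In
particular, these kernels have dimension at most one.

\smallskip\noindent\textbf{Step 2}: Simplicity, and avoidance of $\mathcal N$.
Take $(Q_*,k_*)\in X\times\C$ at which $\ker(I+\K)$ is spanned by $\phi\neq0$. The
kernel of the transpose is then spanned by $g=V\phi$, and $R_0g=-\phi$. Choose
$a,b\in L^2(B)$ with $\agl{a,g}=\agl{\phi,b}=1$. The operator
$\Theta=(I+\K+a\otimes b)^{-1}$ exists near $(Q_*,k_*)$, and at that point
$\Theta a=\phi$ and $\Theta^tb=g$. With $\lambda=1-\agl{\Theta a,b}$ we have
\begin{equation}\label{eq:SM}
\Det_V=\lambda\,e^{\agl{a,b}}{\det}_2(I+\K+a\otimes b),\qquad
(I+\K)^{-1}=\Theta+\lambda^{-1}(\Theta a)\otimes(\Theta^tb).
\end{equation}
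At the base point, $\partial_v\lambda=\agl{R_0v\phi,g}=-\int v\phi^2$. This is
nonzero for some real $v\in C_c^\infty(U)$, and then $\partial_v\lambda\ne0$ on a
neighbourhood.

For fixed $Q$, the zeros of $\lambda(Q+tv,k)$ in this neighbourhood lie on
countably many holomorphic graphs $t=t(k)$ over discs. On such a graph,
$\partial_k\lambda=0$ exactly where $t'(k)=0$. A holomorphic function has at most
countably many critical values, and $\mathcal N$ is countable. So only countably
many $t$ produce a multiple resonance, or a resonance in $\mathcal N$, in this
neighbourhood. Lemma~\ref{lem:gauss}(b) and a countable covering show that, almost
surely, neither occurs.

Together with Step 1 this proves \eqref{eq:nonzero}, and \eqref{eq:polar} follows
from \eqref{eq:SM}. By \eqref{eq:sol} and \eqref{eq:ff},
\begin{equation}\label{eq:residue}
\operatorname*{Res}_{k=k_j}u^\infty_{p,f}
=-\frac{c_j}{4\pi}\agl{V\phi_j,e_{k_j}}\agl{V\phi_j,e^*_{k_j}}\neq0 .\qedhere
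\end{equation}
\end{proof}

A competing source might fail to excite some resonances of the competing
potential. The data therefore give only an inclusion between the two sets of
resonances. The next lemma turns the inclusion into an equality.

\begin{lem}\label{lem:liouville}
Suppose that $V=q+p$ satisfies \eqref{eq:growth}. If $h\in\mathcal P$ and
$E=\Det_{V+h}/\Det_V$ is entire, then $E\equiv1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:det}, $E$ has order at most $4$, and $E\to1$ at infinity in the
closed upper half-plane. We determine its behaviour along rays in the lower
half-plane.

The nonzero resonances of $V$ satisfy $\sum|k_j|^{-5}<\infty$. By the
Borel--Cantelli lemma, almost every ray from the origin passes within
$|k_j|^{-4}$ of only finitely many $k_j$. Fix such a ray in the open lower
half-plane, and let $k\to\infty$ along it. By \eqref{eq:submean},
$\|R_V(k)\|_{D'}$ grows at most polynomially.

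Put $\beta=|\Im k|$ and $A=\|V\|_\infty$. For $\beta^2>A$ the operator
$T=(H_V-k^2)^{-1}$ restricts to $R_V(-k)$. Majorizing its Neumann series term by
term shows that its kernel is bounded by
\[
\frac{\exp\big(-(\beta^2-A)^{1/2}|x-y|\big)}{4\pi|x-y|}.
\]
Hence $\|R_V(-k)\|_2\to0$. Apply Lemma~\ref{lem:geom} with $O=D$ and with cutoffs
supported in $D'$. The kernel bound and \eqref{eq:grad} give
$\|Y_j\|_2\le Ce^{-c|k|}$. Therefore
\[
\Gamma:=\one_D\big(R_V(k)-R_V(-k)\big)\one_D\quad\text{satisfies}\quad\|\Gamma\|_1\to0 .
\]
It follows that $\|\one_DR_V(k)\one_D\|_2\to0$, so ${\det}_2(I+R_V(k)h)\to1$. On
$D$ we also have
\[
R_V(k)-R_0(k)=\Gamma-R_V(-k)VR_0(-k)-\Lambda(k),
\]
and the first two terms tend to zero in trace norm. By \eqref{eq:quot} and
Lemma~\ref{lem:Lambda},
\begin{equation}\label{eq:ray}
E(k)e^{-\ii bk}\to1\ \text{ along the ray},\qquad b:=-\frac1{2\pi}\int h\in\R .
\end{equation}

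The function $E(k)e^{-\ii bk}$ has order at most $4$ and is bounded on $\R$.
Finitely many rays satisfying \eqref{eq:ray} divide the lower half-plane into
sectors of opening less than $\pi/4$. By the Phragm\'en--Lindel\"of principle, the
function is bounded in the closed lower half-plane.

If $b>0$, then $(E-1)e^{-\ii bk}$ is bounded in the lower half-plane and tends to
zero along the real axis. By the Poisson formula it tends to zero along every ray
in that half-plane. But by \eqref{eq:ray} it tends to $1$. So $b\le0$. Then $E$ is
bounded on $\C$, and Liouville's theorem gives $E\equiv1$.
\end{proof}

\section{Recovery of the potential}\label{sec:pot}

\subsection{A small-ball estimate}

Put $\nu=\sigma-2$, so that $H^\sigma(\R^3)\subset C^\nu(\R^3)$. Fix $n\in\mathbb N$
and two points $y_0,z_0$ with $|y_0-z_0|\ge3/n$ such that the closed balls
$B_1=\overline B(y_0,1/n)$ and $B_2=\overline B(z_0,1/n)$ lie in $U$. Let
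$\mathcal Q=\mathcal Q(n,y_0,z_0)$ be the set of pairs
$(p_1,p_2)\in\mathcal P\times\mathcal P$ with
\[
\|p_1\|_{C^\nu}\le n,\qquad\|p_2\|_{C^\nu}\le n,\qquad
|\mathcal I(p_1-p_2)|\ge1/n\ \text{ on }B_1\times B_2 .
\]
Constants in this subsection may depend on $n,y_0,z_0$, but not on the pair.

Let $K$ be large. For $\|Q\|_{C^\gamma}\le n$ and $k=\kappa+\ii$ with
$\kappa\in[K,2K]$, define
\[
F_{p_1,p_2}(Q,\kappa)=\log\Det_{Q+p_1}(k)-\log\Det_{Q+p_2}(k),
\]
where the logarithms are given by \eqref{eq:logseries}. Consider the closed set
\[
\mathcal E_K(p_1,p_2)=\Big\{Q\in X:\ \|Q\|_{C^\gamma}\le n,\
\max_{\kappa\in[K,2K]}|F_{p_1,p_2}(Q,\kappa)|\le K^{-4L-16}\Big\}.
\]

\begin{lem}\label{lem:smallball}
Let $M=\lfloor K^{\gamma/20}\rfloor$. For all sufficiently large $K$ and all
$(p_1,p_2)\in\mathcal Q$,
\[
\Pb\big(q\in\mathcal E_K(p_1,p_2)\big)\le2\cdot2^{-M/8}.
\]
\end{lem}

\begin{proof}
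Write $F=F_{p_1,p_2}$, $\mathcal E=\mathcal E_K(p_1,p_2)$ and $h=p_1-p_2$.

\smallskip\noindent\textbf{Step 1}: Two arrays of small scatterers.
Let $\theta=(z_0-y_0)/|z_0-y_0|$ and $\delta=1/(4nM^2)$. For $1\le a,b\le M$ put
\[
y_a=y_0-a\delta\theta,\qquad z_b=z_0+bM\delta\theta,\qquad
r_{ab}=|y_a-z_b|=|y_0-z_0|+(a+bM)\delta .
\]
Any two of the $M^2$ distances $r_{ab}$ differ by at least $\delta$. With $\eta$
as in Section~\ref{sec:asym}, let
\[
v_a(x)=K^6\eta(K^2(x-y_a)),\qquad w_b(x)=K^6\eta(K^2(x-z_b)).
\]
For large $K$ these functions are supported in $B_1$ and $B_2$, respectively. They
have integral one, and their $C^L$ norms are at most $CK^{2L+6}$. Put
$\varepsilon=K^{-2L-7}$ and
\[
\xi_{s,t}=\varepsilon\sum_as_av_a+\varepsilon\sum_bt_bw_b,\qquad s,t\in\{0,1\}^M .
\]
Then $\|\xi_{s,t}\|_{\rm CM}\le CM/K\le1$ for large $K$.

\smallskip\noindent\textbf{Step 2}: There are no rectangles.
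Let $Q\in X$, $s\ne s'$ and $t\ne t'$. We claim that the four points
\[
Q+\xi_{s,t},\qquad Q+\xi_{s',t},\qquad Q+\xi_{s,t'},\qquad Q+\xi_{s',t'}
\]
cannot all belong to $\mathcal E$. Suppose that they do, and form the second
difference
\[
\Xi(\kappa)=F(Q+\xi_{s,t},\kappa)-F(Q+\xi_{s',t},\kappa)
-F(Q+\xi_{s,t'},\kappa)+F(Q+\xi_{s',t'},\kappa).
\]
By the definition of $\mathcal E$,
\begin{equation}\label{eq:upper}
|\Xi(\kappa)|\le4\varepsilon^2K^{-2},\qquad\kappa\in[K,2K].
\end{equation}

On the other hand, $\Xi$ is the average of a mixed second derivative of $F$ over
the parallelogram spanned by the four points. This parallelogram lies in the
convex set $\{\|\cdot\|_{C^\gamma}\le n\}$. So \eqref{eq:hess} and
Lemma~\ref{lem:square} apply at each of its points, with the same leading term.
The function $e^{2\ii k|y-z|}\,\mathcal Ih(y,z)/|y-z|$ varies by $O(K^{-1})$ on
the support of $v_a\otimes w_b$. We obtain
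\[
\Xi(\kappa)=-\frac{\varepsilon^2}{16\pi^2\ii k}
\Big(P(\kappa)+O(M^2K^{-\gamma/5})\Big),\qquad
P(\kappa)=\sum_{a,b}c_{ab}\,e^{2\ii\kappa r_{ab}},
\]
where
\[
c_{ab}=(s_a-s_a')(t_b-t_b')\,\frac{e^{-2r_{ab}}}{r_{ab}}\,\mathcal Ih(y_a,z_b).
\]
The coefficients are uniformly bounded. Since $s\neq s'$ and $t\neq t'$, at least
one of them satisfies $|c_{ab}|\ge c>0$. For that pair of indices,
\[
\Big|\frac1K\int_K^{2K}P(\kappa)e^{-2\ii\kappa r_{ab}}\dd\kappa\Big|
\ge c-\frac{CM^2}{K\delta}\ge c-\frac{C'M^4}{K}\ge\frac c2 .
\]
Also $M^2K^{-\gamma/5}\le K^{-\gamma/10}\to0$. Hence
$\max|\Xi|\ge c'\varepsilon^2K^{-1}$, which contradicts \eqref{eq:upper} for large
$K$.

\smallskip\noindent\textbf{Step 3}: Decoupling.
Fix $Q$, and let $\iota(s,t)$ be the indicator of $Q+\xi_{s,t}\in\mathcal E$.
Write $\operatorname{Av}$ for the average over independent uniform elements of
$\{0,1\}^M$. Two applications of the Cauchy--Schwarz inequality give
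\[
\big(\operatorname{Av}\iota(s,t)\big)^4
\le\operatorname{Av}\,\iota(s,t)\iota(s',t)\iota(s,t')\iota(s',t')\le2\cdot2^{-M},
\]
because by Step 2 the product vanishes unless $s=s'$ or $t=t'$. Now apply
Lemma~\ref{lem:gauss}(a) to each shift $\xi_{s,t}$ and average:
\[
\Pb(q\in\mathcal E)^2\le e\operatorname{Av}\Pb(q+\xi_{s,t}\in\mathcal E)
\le e\,(2\cdot2^{-M})^{1/4}\le4\cdot2^{-M/4}.\qedhere
\]
\end{proof}

\subsection{Uniqueness from the determinant}

\begin{prop}\label{prop:inj}
Almost surely, the map $p\mapsto\Det_{q+p}$ is injective on
$\mathcal P\cap C^\nu(\R^3)$.
\end{prop}

\begin{proof}
Fix $\mathcal Q=\mathcal Q(n,y_0,z_0)$. Let $\mathcal B$ be the set of $Q\in X$
such that $\|Q\|_{C^\gamma}\le n$ and $\Det_{Q+p_1}=\Det_{Q+p_2}$ for some
$(p_1,p_2)\in\mathcal Q$. For such $Q$ and such a pair,
$F_{p_1,p_2}(Q,\kappa)=0$ for all large $\kappa$, with a threshold depending only
on $n$. Indeed, the two series \eqref{eq:logseries} are holomorphic on a connected
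set $\{\Im k\ge1,\ |k|\ge C\}$, they have the same exponential, and they tend to
zero as $\Im k\to\infty$.

A bounded subset of $C^\nu$ on a cube in $\R^3$ can be covered by
$\exp(C\rho^{-3/\nu})$ balls of radius $\rho$ in the supremum norm \cite{KT}. So
$\mathcal Q$ contains a $K^{-4L-17}$-net $\mathcal Q_K$ with
\[
\log\#\mathcal Q_K\le CK^{3(4L+17)/\nu}=o(K^{\gamma/20}),
\]
where the last step is \eqref{eq:sigma}. By \eqref{eq:first} and \eqref{eq:free},
$F_{p_1,p_2}(Q,\kappa)$ is Lipschitz in $(p_1,p_2)$ for the supremum norm, with a
constant independent of $K$. Hence, for large $K$,
\[
\mathcal B\subset\bigcup_{(p_1,p_2)\in\mathcal Q_K}\mathcal E_K(p_1,p_2).
\]
By Lemma~\ref{lem:smallball}, the probability that $q$ belongs to this union is at
most $2\exp(o(M))\,2^{-M/8}$. This tends to zero as $K\to\infty$, so
$q\notin\mathcal B$ almost surely. We discard these null events for all $n$ and
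all admissible rational points $y_0,z_0$.

Now let $p_1\ne p_2$ belong to $\mathcal P\cap C^\nu$, and put $h=p_1-p_2$. The
X-ray transform is injective, so the integral of $h$ over some line is nonzero.
Let $y$ and $z$ be the first and last points of $\overline{D'}$ on this line. They
are distinct points of $\partial D'\subset U$, and $\mathcal Ih(y,z)\ne0$. By
continuity, $(p_1,p_2)\in\mathcal Q(n,y_0,z_0)$ for some rational $y_0,z_0$ and
all large $n$. Taking also $n\ge\|q\|_{C^\gamma}$, we conclude that
$\Det_{q+p_1}\ne\Det_{q+p_2}$.
\end{proof}

It remains to show that a bounded competitor is automatically regular. Put
$\vartheta_V(t)=\Tr(e^{-tH_V}-e^{-tH_0})$, the trace being taken in $L^2(\R^3)$.
We use the following theorem of Smith and Zworski \cite{SZ}. A real, bounded,
compactly supported $V$ belongs to $H^\sigma(\R^3)$ if and only if there are
constants $a_j$ such that
\begin{equation}\label{eq:SZ}
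\vartheta_V(t)=(4\pi t)^{-3/2}\big(a_1t+\dots+a_{\sigma+1}t^{\sigma+1}
+O(t^{\sigma+2})\big),\qquad t\to0^+ .
\end{equation}

\begin{lem}\label{lem:reg}
Let $Q\in X$, $p\in\mathcal P^\sigma$ and $p'\in\mathcal P$. If
$\Det_{Q+p}=\Det_{Q+p'}$, then $p'\in\mathcal P^\sigma$.
\end{lem}

\begin{proof}
For large $\beta>0$ let $T_V=(H_V+\beta^2)^{-1}$ on $L^2(\R^3)$. Differentiating
the determinant and using cyclicity of the trace gives
\[
\frac1{2\beta}\,\partial_\beta\log\Det_V(\ii\beta)=\Tr(T_0VT_VVT_0)
=\Tr(T_V-T_0)+\frac1{8\pi\beta}\int V .
\]
The right side is the Laplace transform, evaluated at $\beta^2$, of
$\vartheta_V(t)+t(4\pi t)^{-3/2}\int V$. By uniqueness of the Laplace transform,
\begin{equation}\label{eq:heat1}
\vartheta_{Q+p'}(t)-\vartheta_{Q+p}(t)=t(4\pi t)^{-3/2}\int(p-p').
\end{equation}

By the Feynman--Kac formula,
\[
\vartheta_{Q+p}(t)-\vartheta_Q(t)-\vartheta_p(t)=(4\pi t)^{-3/2}\int_{\R^3}
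\mathbf E_x^t\Big[\big(e^{-\int_0^tQ(b_s)\dd s}-1\big)
\big(e^{-\int_0^tp(b_s)\dd s}-1\big)\Big]\dd x,
\]
where $\mathbf E_x^t$ is the expectation for the Brownian loop $b$ of duration $t$
based at $x$. The product is bounded for $t\le1$. It vanishes unless the loop
meets both of the disjoint compact sets $D_q$ and $\overline D$. This event has
probability at most $C\exp(-c(1+|x|)^2/t)$. Hence
$\vartheta_{Q+p}=\vartheta_Q+\vartheta_p+O(e^{-c/t})$, and the same holds for
$p'$. With \eqref{eq:heat1} we find
\[
\vartheta_{p'}(t)=\vartheta_p(t)+t(4\pi t)^{-3/2}\int(p-p')+O(e^{-c/t}).
\]
Since $\vartheta_p$ has an expansion \eqref{eq:SZ}, so does $\vartheta_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Fix a sample for which Proposition~\ref{prop:inj} holds. If the resonances
coincide, then $\Det_{q+p'}/\Det_{q+p}$ is an entire function of finite order
without zeros. By Hadamard's theorem it is the exponential of a polynomial. It
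tends to $1$ along the positive imaginary axis, so it equals $1$.
Lemma~\ref{lem:reg} gives $p'\in\mathcal P^\sigma\subset C^\nu$, and
Proposition~\ref{prop:inj} gives $p'=p$.
\end{proof}

\section{Recovery of the source}\label{sec:src}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sample for which Propositions~\ref{prop:growth}, \ref{prop:visible} and
\ref{prop:inj} hold. None of these events involves $(p',f')$. Put $V=q+p$. By
\eqref{eq:equal}, the meromorphic function $u^\infty_{p,f}-u^\infty_{p',f'}$
vanishes identically. We use only that it is entire, which also proves
Remark~\ref{rem:coda}.

By Proposition~\ref{prop:visible}, every zero of $\Det_V$ is simple and is a pole
of $u^\infty_{p,f}$. It is therefore a pole of $u^\infty_{p',f'}$, and hence a
zero of $\Det_{q+p'}$. So $\Det_{q+p'}/\Det_V$ is entire, and
Lemma~\ref{lem:liouville} gives $\Det_{q+p'}=\Det_{q+p}$. Lemma~\ref{lem:reg} and
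Proposition~\ref{prop:inj} now give $p'=p$.

Let $f_0=f-f'$. The difference of the two total fields is
$u_0(k)=(I+R_0(k)V)^{-1}R_0(k)f_0$. Its far-field pattern in the direction
$\hat x$ is entire. Computing the residues as in \eqref{eq:residue}, we get
\[
\agl{V\phi_j,R_0(k_j)f_0}\,\agl{V\phi_j,e^*_{k_j}}=0\qquad\text{for all }j .
\]
The second factor is nonzero by \eqref{eq:nonzero}, so the first one vanishes. By
\eqref{eq:polar}, $u_0$ is then an entire function with values in $L^2(B)$.

For $\varphi\in L^2(D')$ consider the entire function
\[
\Psi(k)=\agl{u_0(k),\varphi}=\agl{f_0,R_V(k)\varphi}.
\]
The distribution $f_0\in H^{-2}$ has compact support in $D'$. The interior $H^2$
estimate therefore gives $|\Psi(k)|\le C\agl k^2(1+\|R_V(k)\|_{D'})$ away from the
resonances. By \eqref{eq:submean} with $\rho=1$ and Liouville's theorem, $\Psi$ is
a polynomial. By the spectral theorem, $(H_V+\beta^2)^{-1}\varphi\to0$ in
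$H^2(\R^3)$ as $\beta\to\infty$. So $\Psi(\ii\beta)\to0$, and $\Psi\equiv0$.

Finally, fix a $k$ that is not a resonance, and take $\varphi=(H_V-k^2)\psi$ with
$\psi\in C_c^\infty(D')$. Then $R_V(k)\varphi=\psi$, so $\agl{f_0,\psi}=0$. Hence
$f'=f$.
\end{proof}

\begin{rem}\label{rem:meas}
The conditions used in this proof are jointly measurable in $(q,p,f)$. The
conclusion of Proposition~\ref{prop:inj} concerns $q$ alone, and
\eqref{eq:growth} is the finiteness of an integral. The conclusion of
Proposition~\ref{prop:visible} fails exactly when, for some $k\in\C$, the function
$\Det_{q+p}$ vanishes together with $\partial_k\Det_{q+p}$ or with
$\Det_{q+p}\,u^\infty_{p,f}$. These three functions are continuous in
$(q,p,f,k)$, so this is an $F_\sigma$ condition. By Fubini's theorem,
Theorem~\ref{thm:main} therefore holds almost surely for any random pair
$(p,f)\in\mathcal P^\sigma\times\mathcal S$ that is independent of $q$, provided
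$f\ne0$ almost surely when $\alpha=0$. This covers a potential and a source of the
form \eqref{eq:example}, with cutoffs supported in $D$ and with $m$ replaced by
$m_p>2\sigma+3$ and by $m_f>-1$, respectively.
\end{rem}

\end{document}
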